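\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\point}{\vspace{2mm}\par\noindent\refstepcounter{subsection}\thesubsection. }
\newcommand{\tpoint}[1]{\point{\bf #1. ---} }
\newcommand{\bpoint}[1]{\point{\bf #1.} }
\newcommand{\epoint}[1]{\point{\em #1.} }
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{Mn\"ev--Sturmfels universality without smooth factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every scheme of finite type over $\Z$ is the target of an \'etale surjection from a single incidence scheme of points and lines. Away from finitely many closed points, it is even Zariski-locally isomorphic to incidence schemes. The line arrangements we use have only double and triple points, with at most seven triple points on each line, and seven is optimal.
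\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\point Lee and Vakil \cite[Thm.~1.3]{LV} proved that every singularity of finite type over $\Z$ occurs on an incidence scheme, provided that singularities related by smooth morphisms are identified. This identification forgets the dimension. It leaves open, for example, whether a given function field or a given fat point occurs. We show that the smooth factors can be removed, in all characteristics at once.

\epoint{Definition} As in \cite{LV}, an {\em incidence scheme} parametrizes finitely many distinct marked points and distinct marked lines in $\PP^2_\Z$, each point being prescribed to lie on or off each line. The first four points are the standard frame, any two lines meet in a marked point, and each line carries at least three marked points. We call the scheme {\em sparse} if
\begin{enumerate}
\item[(i)] the marked points are exactly the intersection points of the lines;
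\item[(ii)] each of them lies on two or three lines; and
\item[(iii)] each line contains at most seven triple points.
\end{enumerate}

\tpoint{Theorem}\label{main} {\em Let $Y$ be a scheme of finite type over $\Z$.
\begin{enumerate}
\item[(a)] There is an \'etale surjection from a sparse incidence scheme onto $Y$.
\item[(b)] If $Y$ is affine, every finite set of non-closed points of $Y$ lies in an open subscheme isomorphic to a sparse incidence scheme.
\item[(c)] If $Y$ is affine, some open subscheme of $Y\times\A^1$ that surjects onto $Y$ is isomorphic to a sparse incidence scheme.
\end{enumerate}}

By (b), the points of any $Y$ having no neighborhood that is a sparse incidence scheme form a closed set consisting of closed points. There are therefore only finitely many. It also follows that every infinite finitely generated field is the function field of an integral sparse incidence scheme, and that every finite $\Q$-scheme is the generic fiber of a sparse incidence scheme.

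One might hope that every affine $Y$ is itself an incidence scheme. This is false, and the restrictions in the theorem are necessary in the following sense.

\tpoint{Proposition}\label{sharp} {\em
\begin{enumerate}
\item[(a)] For fixed $q$ and large $r$, the ring $\F_q[\epsilon]/(\epsilon^r)$ is not a local ring of any incidence scheme.
\item[(b)] Neither $\A^1_\Q$ nor $\G_{m,\Q}$ is the generic fiber of a sparse incidence scheme.
\item[(c)] If ``seven'' is replaced by ``six'', all three parts of Theorem~\ref{main} fail for $Y=\Spec\Z[x_1,\dots,x_5]/(x_1,\dots,x_5)^2$.
\end{enumerate}}

\epoint{Features of the proof} The usual proofs avoid unwanted incidences by making general choices, and each choice adds a parameter. We make the choices by tying them to a rigid chain of points on a nodal cubic. The chain rests on the Padovan numbers, which satisfy {\em two} three-term recurrences, so that each new point is the intersection of two known lines. Each point of the chain lies on at most six of these lines, leaving a seventh for our use. Points far apart in the chain behave like independent variables. Finite residue fields need a further argument, in which the chain is closed up at a root of unity (\S\ref{etale}).

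\epoint{Earlier work} Universality is due to Mn\"ev \cite{M} and to Bokowski and Sturmfels \cite{BS}, and builds on von Staudt's constructions. Lafforgue \cite[Thm.~I.14]{L} realizes an open subscheme of $Y\times\A^r$ surjecting onto $Y$, for some $r$ depending on $Y$; see \cite{C} for a proof with size bounds, and \cite{V} for applications. Theorem~\ref{main}(c) gives $r=1$, and Proposition~\ref{sharp} excludes $r=0$. Kapovich and Millson \cite{KM} need no extra parameters, but they allow points and lines to coincide. B\"ohning, Graf von Bothmer and Pignatelli \cite{BBP} point out this difficulty and construct an arrangement whose incidence scheme is a double point. Baker \cite{B}, extending work of Borisov and Roulleau, realizes open subschemes of the modular curves $X_1(n)$ using torsion points on cubics.

The closest result on sparseness is Roy's \cite{R}. It gives universality up to smooth factors over $\Z[1/2]$ for systems of three-point lines with at most five through each point, further unmarked collinearities being allowed. The pair of perspective triangles in \S\ref{blocks} also appears there. Roy asks whether four lines suffice up to smooth factors; we do not settle that question. Our count of roots in \S\ref{count} adapts an argument of Canetti et al.\ \cite{CF}; see also \cite{K}.

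\section{Plan of the construction}

\bpoint{Triple systems}\label{triple} We work in the dual plane. For points or lines of $\PP^2$ over a scheme $S$, ``collinear'' and ``concurrent'' mean that a determinant is zero as a section. ``Distinct'' means distinct at every point of $S$.

A {\em triple system} $M$ is a set with a family of three-element subsets, called {\em triples}, no two of which share two elements. The {\em degree} of an element is the number of triples containing it. A {\em realization} over $S$ assigns a point of $\PP^2(S)$ to each element, so that triples are collinear and the determinants of all other three-element subsets vanish nowhere. In particular, four of the points are never collinear.

Suppose that $M$ is finite and that some four elements contain no triple; this is automatic if $|M|\ge5$. Let $X_M$ be the scheme of realizations modulo $PGL_3$, obtained by putting these four in standard position. Regard the elements as lines and mark all their intersections. The vertices of a quadrilateral formed by the four chosen lines are a frame. Thus $X_M$ is a sparse incidence scheme if $|M|\ge7$ and all degrees are at most $7$. Conversely, every sparse incidence scheme is open in some $X_M$.

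\bpoint{The input}\label{input} We start from a finitely generated ring $B$, an element $t\in B$, and a set $\Sigma\subset\Spec B$. For each $\eta\in\Sigma$ we are given a real valuation $v$ of the residue field with $v(t)=1$. We assume one of the following.
\begin{enumerate}
\item[(I)] $\Sigma$ is finite.
\item[(II)] $\Sigma$ consists of the generic points of the fibers of $\Spec A[t]\to\Spec A$ for some ring $A$, the valuations are $t$-adic, and $B=A[t][1/h]$ with $h$ vanishing nowhere on $\Sigma$.
\end{enumerate}
In both cases, for $f\in B$, the values $v(f)$ are bounded over the points of $\Sigma$ where $f\ne0$. So $t^\nu+f$ vanishes nowhere on $\Sigma$ once $\nu$ is large. To {\em shrink} $B$ is to invert an element vanishing nowhere on $\Sigma$.

We will build a triple system $M$ of degree at most $7$ such that $X_M$ is an open subscheme of $\Spec B$ containing $\Sigma$. The first step is to simplify the equations.

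\tpoint{Lemma}\label{present} {\em After shrinking $B$, there is a finite set $V$ of units of $B$, containing $1$, $t$ and any finitely many prescribed units, such that $B$ is presented by invertible symbols $[x]$ $(x\in V)$ and the relations
\[
[x][y]=[z]\ \text{ whenever } xy=z,\qquad [x]+[y]=1\ \text{ whenever } x+y=1.
\]}

\begin{proof}
Choose generators of $B$ including $t$ and the prescribed units. Adding a power of $t$ to the others, we may assume that no generator vanishes at a point of $\Sigma$. Write each of finitely many defining relations as $m_1+\dots+m_r=m'_1+\dots+m'_{r'}$, where the terms are monomials with coefficient $1$, possibly repeated. For large $\nu$, the partial sums $t^\nu+m_1+\dots+m_j$ and $t^\nu+m'_1+\dots+m'_j$ vanish nowhere on $\Sigma$. Invert them and the generators.

Let $V$ consist of $1$, the generators, the monomials dividing $t^\nu$ or a term, the partial sums, and the quotients $x/z$, $y/z$ for each step $x+y=z$ used to form a partial sum. In the presented ring $B'$ we have $[1]=1$, and $[x]+[y]=[z]$ for each such step. So the symbol of each monomial or partial sum is the expected polynomial in the symbols of the generators. The last partial sums on the two sides of a relation are the same element of $V$, so the relations of $B$ hold in $B'$. This gives a surjection $B\to B'$ whose composite with the natural map $B'\to B$ is the identity.
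\end{proof}

\epoint{Bounded inputs}\label{bounded} Let $C=(C_f)$ be a family of constants indexed by the polynomials $f$ with integer coefficients. We say that the input, together with $V$, is {\em $C$-bounded} if for every $f$, every tuple $\mathbf x$ from $V$ and every $\eta\in\Sigma$, either $f(\mathbf x)$ vanishes at $\eta$ or $|v(f(\mathbf x))|\le C_f$ there. Every input is $C$-bounded for some $C$. In case (II), $C$ can be chosen to depend only on a bound for the degrees of the elements of $V$ as rational functions of $t$.

\section{The configurations}

Each element or label $x$ introduced below receives a vector $w(x)\in B^3$, its {\em position}.

\bpoint{The chain}\label{chain} Let $(a_n)_{n\ge0}$ be the Padovan sequence $3,4,5,7,9,12,\dots$, or the same sequence with its first one or two terms removed. The two shifts matter only in \S\ref{etale}. There $B$ is a product of three rings, one sequence is used on each factor, and $t^{a_n}$ is understood accordingly. We have
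\[
a_n=a_{n-2}+a_{n-3}=a_{n-1}+a_{n-5},
\]
because $z^3-z-1$ divides $z^5-z^4-1$. The cubic $z^3-z-1$ is irreducible. It has a real root $\rho>1$, which is a unit, and its other roots have absolute value less than $1$. Hence $a_n=\sigma\rho^n+O(1)$ with $\sigma>0$.

The recurrences give all solutions of $a_i+a_j=a_n$ with $0\le i<j<n$. Indeed, if $j\le n-3$, the sum is less than $a_{n-3}+a_{n-2}$. If $j$ is $n-2$ or $n-1$, then $i$ is determined, since the sequence is strictly increasing and the backward terms $a_{-1},\dots,a_{-5}$ are less than $a_0$.

Parametrize a nodal cubic by $\gamma(u)=(u^3-1,u,u^2)$. Then
\begin{equation}\label{det}
\det(\gamma(u_1),\gamma(u_2),\gamma(u_3))=(u_1u_2u_3-1)\prod_{i<j}(u_j-u_i).
\end{equation}
Shrink $B$ so that $t$ is a unit. The {\em chain} has elements $s_n^\pm$ for $n\ge0$, of {\em index} $n$ and {\em exponent} $\pm a_n$, with $w(s_n^\pm)=\gamma(t^{\pm a_n})$. Its triples are the sets with exponent sum zero, namely
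\begin{equation}\label{chaintriples}
\{s_n^\pm,s_{n-2}^\mp,s_{n-3}^\mp\}\quad(n\ge3),\qquad
\{s_n^\pm,s_{n-1}^\mp,s_{n-5}^\mp\}\quad(n\ge5).
\end{equation}
Elements of index $0,1,2,3,4$ have degrees $2,3,3,4,5$, and the others have degree $6$. We call the ten elements of index at most $4$ the {\em seeds}.

\bpoint{The virtual configuration}\label{virtual} For each $u=t^{\pm a_n}$ with $n\le4$, invert $1-u^3$. Apply Lemma~\ref{present}, prescribing the units $-u$ and $u/(1-u^3)$. We now encode $B$ in von Staudt's manner, paying no attention to extra incidences.

The {\em labels} are the seeds and the following symbols. We list each with its position, writing $e_1,e_2,e_3$ for the standard basis:
\begin{itemize}
\item $E_i$, at $e_i$;
\item $P_{ij}(x)$, at $e_i-xe_j$, for $i<j$ and $x\in V$;
\item $Q(x,y)$, at $(1,-x,-y)$, for $x,y\in V$ with $x+y=1$.
\end{itemize}
The {\em conditions} are the following lists of three labels:
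\begin{enumerate}
\item[(C1)] $(E_i,E_j,P_{ij}(x))$;
\item[(C2)] $(P_{12}(x),P_{23}(y),P_{13}(z))$, whenever $xy=z$;
\item[(C3)] $(P_{12}(x),E_3,Q)$, $(P_{13}(y),E_2,Q)$ and $(P_{12}(1),P_{13}(1),Q)$, for $Q=Q(x,y)$;
\item[(C4)] $(E_1,s,P_{23}(-u))$, for each seed $s$, where $w(s)=\gamma(u)$;
\item[(C5)] $(E_3,s,P_{12}(u/(1-u^3)))$, for each seed $s$ of index at most $2$.
\end{enumerate}
The three positions in each condition are distinct and collinear over $B$.

Labels other than seeds lie on the quartic $X_1X_2X_3(X_1+X_2+X_3)=0$. At a point of $\Sigma$, no chain point lies on this quartic, since $v(u)\ne0$ implies that $u^3-1$ and $u^3+u^2+u-1$ are nonzero.

\tpoint{Lemma}\label{staudt} {\em Assign points of $\PP^2(S)$ to the labels. Suppose that the points of each condition are distinct and collinear, and that the seeds realize the restriction of \eqref{chaintriples} to the seeds. Then there are a unique morphism $S\to\Spec B$ and a unique projective transformation taking the assignment to the pullback of $w$.}

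\begin{proof}
If $E_1,E_2,E_3$ were collinear at some point of $S$, then (C1) and (C4) would put all the seeds on one line there. So a unique transformation puts the $E_i$, $P_{12}(1)$ and $P_{13}(1)$ in their positions $w$. By (C1), $P_{ij}(x)=e_i-x_{ij}e_j$ for a unit $x_{ij}$. Condition (C2) reads $x_{12}y_{23}=z_{13}$. Applying it to $1\cdot1=1$, $x\cdot1=x$ and $1\cdot x=x$ shows that $x_{12}=x_{23}=x_{13}$. Condition (C3) determines $Q(x,y)$ and imposes $x_{12}+y_{13}=1$. Lemma~\ref{present} now gives the morphism.

Seeds of index at most $2$ are determined by (C4) and (C5). A seed of index $3$ or $4$ lies on the line given by (C4), and on a line through two earlier seeds. The latter line misses $E_1$, since $\gamma(u)$ projects from $E_1$ to $[1:u]$ and the two earlier seeds are distinct. So the two lines are distinct, and they meet at $w(s)$.
\end{proof}

\bpoint{Blocks and joints}\label{blocks} Apart from the seeds, the labels will not be elements of $M$. We represent them by pencils of lines, using Desargues' theorem in the following form. Suppose that no three of $b_1,b_2,b_3,c_1,c_2,c_3\in\PP^2(S)$ are collinear at any point of $S$. Then the lines $b_ic_i$ are concurrent if and only if the three points $b_ib_j\cap c_ic_j$ are collinear. This holds over any $S$, by the classical identity
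\[
\det\big((b_i\times b_j)\times(c_i\times c_j)\big)_{i<j}
=\pm\det(b_1,b_2,b_3)\det(c_1,c_2,c_3)\det(b_i\times c_i)_i.
\]

A {\em block} is either a {\em triangle}, with three vertices, or a {\em free segment}, with two. The vertices are new elements of $M$, and different blocks are disjoint. A {\em segment} is a free segment or a side of a triangle. Every segment has ordered ends and carries a label. To {\em join} segments $(b,c)$ and $(b',c')$ is to add a new element $z$, their {\em joint}, together with the triples $\{b,b',z\}$ and $\{c,c',z\}$.
\begin{enumerate}
\item For each condition $(p_1,p_2,p_3)$, take two {\em twin} triangles $b_1b_2b_3$ and $b_1'b_2'b_3'$. In both, the side opposite the $i$th vertex has label $p_i$. Join $(b_1,b_2)$ to $(b_1',b_2')$ by a joint $z$, and add the triple $\{b_3,b_3',z\}$.
\item For each side $(b,c)$ labeled by a seed $s$, add the triple $\{b,c,s\}$.
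\item For each other label $p$, let $\alpha_1,\dots,\alpha_r$ be the sides labeled $p$. Take free segments $\beta_1,\dots,\beta_{2r}$ labeled $p$. Join $\beta_i$ to $\beta_j$ for $0<j-i\le2$, and join $\alpha_j$ to $\beta_{2j-1}$ and to $\beta_{2j}$.
\item The blocks and joints are the vertices and edges of a simple graph $\Gamma$. Its $3$-cycles come from $(\beta_i,\beta_{i+1},\beta_{i+2})$ and $(\alpha_j,\beta_{2j-1},\beta_{2j})$. For each $3$-cycle, make its three joints a triple.
\end{enumerate}
The vertices of blocks and the joints are called {\em auxiliary} elements. So far each has degree at most $5$. Seeds of index $0,1,2,3,4$ now have degrees $6,7,7,6,7$.

\bpoint{Pins}\label{pins} Fix an integer $g>5$. Give each block three {\em pins}, two at its first vertex and one at its second. Number all the pins $1,\dots,R$. If the $i$th pin is at $b$, add the triple
\[
\{b,\ s^+_{(2i-1)g},\ s^+_{2ig}\}.
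\]
Its {\em chord} is $\ell_i=w(s^+_{(2i-1)g})\times w(s^+_{2ig})$.

For $2Rg\le n\le\infty$, let $M(g,n)$ consist of the auxiliary elements and the chain elements of index at most $n$, with the triples described above. No two triples share two elements, and all degrees are at most $7$.

We define the remaining positions, abbreviating $w(x)$ to $x$. Suppose that a block has first two vertices $b,c$, that the segment $(b,c)$ has label $p$, and that the block's chords are $\ell,\ell',\ell''$. With the notation of \S\ref{blocks} for third vertices and joints, put
\begin{equation}\label{formulas}
\begin{aligned}
b&=\ell\times\ell', & c&=\ell''\times(b\times p),\\
b_3&=(b_1\times p_2)\times(b_2\times p_1), & z&=(b\times b')\times(c\times c').
\end{aligned}
\end{equation}

\tpoint{Proposition}\label{identify} {\em Let $M=M(g,n)$ with $n$ finite. Then $X_M$ is isomorphic to the open subscheme $U\subset\Spec B$ on which $w$ gives a nonzero determinant to every three-element subset that is not a triple.}

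\begin{proof}
Over $U$, the positions of the elements are distinct points, and each segment passes through the position of its label. All triples are collinear by \eqref{det} and \eqref{formulas}, except possibly the third triple at a joint of twins and the triples of step (4). These are collinear by Desargues' theorem, which applies because no triple consists of vertices of blocks. So $w$ is a realization over $U$.

Conversely, take a realization over $S$. Assign to each label $p$ other than a seed the intersection point of its segments $\beta_1$ and $\beta_2$. Applying Desargues' theorem to successive $3$-cycles shows that every segment labeled $p$ passes through this point. For seeds the same holds by step (2).

For a condition $(p_1,p_2,p_3)$, the points $p_i$ are thus the intersections of corresponding sides of its twins, so they are collinear. They are also distinct: for instance, $p_1=p_2$ would force $b_3=b_3'$. Lemma~\ref{staudt} gives a unique morphism $S\to\Spec B$ and a unique normalization in which all labels have their positions $w$.

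By induction, the whole chain then has its positions $w$. Indeed, an element of index at least $5$ is the intersection of the two distinct lines given by \eqref{chaintriples}, and its position $w$ lies on both.

Finally, each cross product in \eqref{formulas} involves two distinct points or two distinct lines. A vertex differs from the label of a segment containing it, because that label also lies on a segment of another block. The lines are distinct because $b$ is not on $\ell''$, the vertices of a triangle are not collinear, and no four elements are collinear. So the auxiliary elements have their positions $w$ as well. Hence the morphism lands in $U$, and the two constructions are mutually inverse.
\end{proof}

\section{General position}

It remains to show that $U$ contains $\Sigma$. We first replace the pins by indeterminates. A point is {\em generic} over a field if its affine coordinates are algebraically independent over that field.

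\tpoint{Lemma}\label{generic} {\em Take some of the blocks, with the joints between them, and let $r$ be the number of their pins. Let their labels have positions over a field $k$, the three labels of each triangle being distinct and collinear. Compute the auxiliary points by \eqref{formulas}, using the chords $\gamma(q_{2i-1})\times\gamma(q_{2i})$ with $q_1,\dots,q_{2r}$ algebraically independent over $k$. Let $K$ be the field that these points generate over $k$.
\begin{enumerate}
\item[(i)] $K$ has transcendence degree $r$ over $k$.
\item[(ii)] Each auxiliary point is generic over $k$, and any two generate a field of transcendence degree at least $3$.
\item[(iii)] If the line through two auxiliary points contains a $k$-point, then they are the ends of a segment and the $k$-point is its label.
\item[(iv)] Three auxiliary points are collinear only if they form a triple.
\end{enumerate}}

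\begin{proof}
The chords are independent generic lines. So the blocks are independent, and the first two vertices of each form a generic pair collinear with their label. Such a pair has three parameters. For a triangle, send the line of its labels to infinity. The triangles with the given side directions differ by homotheties and translations. Hence every side is a generic pair collinear with its label, and determines the triangle. This proves (i).

The {\em support} of a vertex is its block, and the support of a joint is its pair of blocks. We claim:
\begin{quote}
$(*)$ If a block $\beta$ is in the support of $x$, then $x$ is generic over the field generated by all blocks other than $\beta$.
\end{quote}
This is clear for a vertex. For a joint $bb'\cap cc'$ with label $p$, fix $b'$ and $c'$. A general point $z$ arises as the joint when $b$ and $c$ are cut out on $zb'$ and $zc'$ by a general line through $p$. This proves $(*)$.

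Two auxiliary points with different supports are therefore independent generic points. Two with the same support are the ends of a segment. This gives (ii) and (iii).

If three auxiliary points are collinear, then by $(*)$ no block occurs in exactly one of their supports. We distinguish cases by the number of joints among them.
\begin{itemize}
\item With no joint, they are the vertices of one triangle, and these are not collinear.
\item With one joint $z$, the other two points $x,x'$ are vertices of its two blocks. One of these blocks is a free segment, or else they are twins. So, after exchanging $x$ and $x'$ if necessary, there is a collinear triple $\{x,x'',z\}$ with $x''$ in the block of $x'$. If $x''\ne x'$, then $x,x',x''$ are collinear, contrary to the first case.
\item With two joints, at least two blocks occur just once in their supports, and the remaining vertex accounts for only one.
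\item With three joints, they form a $3$-cycle of $\Gamma$, hence a triple.\qedhere
\end{itemize}
\end{proof}

\tpoint{Proposition}\label{position} {\em For every $C$ there is a $g$ with the following property. For every $C$-bounded input and every $\eta\in\Sigma$, each three-element subset of $M(g,\infty)$ that is not a triple has nonzero determinant at $\eta$.}

\begin{proof}
For three chain elements this follows from \eqref{det}, since $v(t)\ne0$. Suppose that for each $g$ there is a counterexample containing an auxiliary element. Take an ultraproduct of these counterexamples, along a nonprincipal ultrafilter on the values of $g$. Retain only the blocks supporting the auxiliary elements of the offending subset. There are at most six, so we may assume that their combinatorics and the choice of sequence $(a_n)$ are constant.

Let $\Omega$ be the ultraproduct of the residue fields. Indices, exponents and valuations are now nonstandard numbers. Let $k\subset\Omega$ be generated by $t$ and the coordinates of the labels of the retained blocks. By $C$-boundedness, every nonzero element of $k$ has bounded valuation. A chain point of bounded index is a $k$-point. One of unbounded index is transcendental over $k$, since its parameter has unbounded valuation.

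\smallskip
{\em Step 1: clusters.} Consider the indices used by the $r$ pins of the retained blocks, together with the unbounded indices in the offending subset. Group them into {\em clusters}, two indices being in the same cluster if their difference is bounded. The $2r$ pin indices lie in different clusters. To a cluster with least index $n$ attach the field
\[
k(t^{a_n},t^{a_{n+1}},t^{a_{n+2}}).
\]
By the recurrence, the chain points of the cluster are defined over this field.

These generators, taken over all clusters, are algebraically independent over $k$. To see this, take a nontrivial combination of their exponents with standard integer coefficients. Divide it by $\rho^n$, where $n$ belongs to the highest cluster that occurs. The standard part is $\sigma(c_0+c_1\rho+c_2\rho^2)$ with the integers $c_i$ not all zero, so it is nonzero. The combination is therefore unbounded. Hence the terms of a nonzero polynomial over $k$ in the generators have distinct valuations, and cannot cancel.

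In particular Lemma~\ref{generic} applies, and excludes a subset of three auxiliary points. Let $K$ be the field of that lemma.

\smallskip
{\em Step 2: packets.} The two clusters of a pin form a {\em packet}, and each remaining cluster is a packet by itself. Let $F$ be the compositum of the cluster fields of a packet. Put $k_0=k(b)$ if the packet comes from a pin at $b$, and $k_0=k$ otherwise.

Let $\gamma(q),\gamma(q')$ be the ends of the chord of a pin at $b$. Since $b$ is not on the cubic, each of $q,q'$ is algebraic over $k_0$ and the other. So $F$ has transcendence degree at most $5$ over $k_0$ for a pin packet, and $3$ for any other packet. If there are $c$ clusters, these bounds add up to $3c-r$. By Lemma~\ref{generic}(i), this is the transcendence degree over $K$ of the compositum of all cluster fields. Thus every bound is attained, even over $K$. It follows that:
\begin{itemize}
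\item the packet fields are algebraically independent over $K$;
\item each $F$ is algebraically independent of $K$ over its $k_0$;
\item each cluster field has transcendence degree $3$ over $K$, because in a pin packet the other cluster then contributes at most $2$;
\item the vertex $b$ of a pin is not algebraic over its $F$, its transcendence degree there being $2+5-6=1$.
\end{itemize}
By the third statement, every chain point of unbounded index under consideration is transcendental over $K$.

\smallskip
{\em Step 3: two auxiliary points and a chain point $s$.} A line over $K$ meets the cubic in points algebraic over $K$. So $s$ has bounded index and is a $k$-point. By Lemma~\ref{generic}(iii), the auxiliary points are the ends of a segment whose label has the same position as $s$. By the last paragraph of \S\ref{virtual}, this label is a seed, and so it is $s$ itself. The subset is then a triple, a contradiction.

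\smallskip
{\em Step 4: an auxiliary point $x$ and chain points $s,s'$.} Since $x$ is generic over $k$, we may assume that $s$ has unbounded index. As $s$ lies on the line $xs'$, it is algebraic over $K(s')$. So $s'$ has unbounded index too, and belongs to the same packet.

The line $L=ss'$ is defined over the field $F$ of that packet. It is not algebraic over $K$, so its locus over $\overline K$ is the pencil of lines through $x$. Since $F$ is independent of $K$ over $k_0$, this pencil is also the locus of $L$ over $\overline{k_0}$. Hence $x$ is algebraic over $k_0$. By Lemma~\ref{generic}(ii), the packet comes from a pin at a vertex $b$, and $x=b$.

Both $L$ and the chord of this pin are defined over $F$ and contain $b$. Since $b$ is not algebraic over $F$, they coincide. The chord meets the cubic at $\gamma(q)$, $\gamma(q')$ and $\gamma(1/(qq'))$, and the last point is not defined over a single cluster field. So $\{s,s'\}=\{\gamma(q),\gamma(q')\}$. The subset is the triple of the pin, again a contradiction.
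\end{proof}

\section{Completing the proofs}

\bpoint{Parts (b) and (c) of Theorem~\ref{main}} By Propositions~\ref{identify} and~\ref{position}, for any input some open subscheme of $\Spec B$ containing $\Sigma$ is a sparse incidence scheme. Write $Y=\Spec A$. An input of type (II) with $B=A[t]$ gives (c).

For (b), let $\Sigma$ be the given set, and let $\Sigma_0$ consist of its maximal elements under inclusion of prime ideals. The residue fields are infinite and finitely generated. The semilocalization of $A$ at $\Sigma$ surjects onto the product of the residue fields of $\Sigma_0$. So, after shrinking, we may choose $t$ equal to $2$ at the points of $\Sigma_0$ of characteristic zero, and transcendental over the prime field at the other points of $\Sigma_0$.

At each point of $\Sigma$ we then have $t\ne0$, and $1/t$ is not integral over $\Z$. Indeed, an equation $1+c_1t+\dots+c_jt^j=0$ with integer coefficients would specialize to a point of $\Sigma_0$. Thus $t$ is either transcendental over the prime field, or an algebraic number with positive valuation at some finite place. In both cases there is a real valuation of the residue field with $v(t)=1$. This is an input of type (I). \qed

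\bpoint{Closing up the chain}\label{etale} We turn to part (a). Replacing $Y$ by a finite disjoint union of affine open subschemes, we may assume $Y=\Spec A_0$. Let $m$ be large and put
\[
N=a_{3m}-a_{2m}-a_m.
\]
The three sequences of \S\ref{chain} give three values $N_0,N_1,N_2$. We will impose $t^N=1$ by two more triples. This needs two arithmetic facts.

\tpoint{Lemma}\label{coprime} {\em No prime divides all of $N_0,N_1,N_2$.}

\begin{proof}
Suppose that $p$ does. Let $T$ be the shift operator on the three-dimensional space of solutions of $a_n=a_{n-2}+a_{n-3}$ modulo $p$. It has determinant $1$. Extended backwards, the Padovan sequence contains the consecutive terms $0,0,1$, so its shifts span this space. Its image under $T^{3m}-T^{2m}-T^m$ has three consecutive zero terms, and so vanishes. Therefore $\Theta=T^m$ satisfies $\Theta^2-\Theta-1=0$.

The three eigenvalues of $\Theta$ have product $1$ and are roots of $z^2-z-1$, whose two roots have product $-1$. So some root $\varphi$ satisfies $-\varphi=1$ or $\varphi^3=1$. The first is impossible. The second reads $2\varphi+1=1$, so $p=2$. But then the eigenvalues of $\Theta$ lie in $\F_8$, whereas $\varphi\in\F_4\setminus\F_2$.
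\end{proof}

\tpoint{Lemma}\label{gap} {\em Let $m$ be large and $H=\rho^{m/13}$. Suppose that
\[
c_0+c_1a_{n_1}+c_2a_{n_2}+c_3a_{n_3}=jN,
\]
where $n_i\ge0$, the $c_i$ and $j$ are integers of absolute value at most $H$, and $j\ne0$. Then, after reordering, $(n_1,n_2,n_3)=(m,2m,3m)$ and $(c_1,c_2,c_3)=(-j,-j,j)$.}

\begin{proof}
Expand $N$ and move all terms to the left. Each of $[0,m]$, $[m,2m]$, $[2m,3m]$ contains an open interval of length $m/4$ free of the $n_i$. Fix one of these gaps, and let $n$ be the least index above it. Let $\theta\in\Z[\rho]$ be the sum of the terms above the gap, with each $a_{n'}$ replaced by $\rho^{n'-n}$.

The equation gives $|\theta|=O(H\rho^{-m/4})$. The two conjugates of $\theta$ have absolute value at most $6H$. So its norm is $O(H^3\rho^{-m/4})$, which is less than $1$ for large $m$. Hence $\theta=0$.

The three gaps thus cut off three groups of terms, containing the indices $m$, $2m$ and $3m$ respectively. Each group sums to zero when $a_{n'}$ is replaced by $\rho^{n'}$. Since $j\ne0$, each group contains some $n_i$, and hence exactly one. No nonzero power of $\rho$ is rational, so the conclusion follows.
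\end{proof}

\epoint{The incidence scheme} Take an input of type (II) with
\[
A=A_0[1/N_0]\times A_0[1/N_1]\times A_0[1/N_2],
\]
using the three sequences on the three factors. The element $N\in A_0^3$ is computed from $a_0,a_1,a_2$ in $O(\log m)$ ring operations, by repeated squaring of the matrix of the recurrence. So $A$ is obtained from the fixed ring $A_0^3$ by adjoining $O(\log m)$ generators and relations, each relation being of bounded size.

The units prescribed in \S\ref{virtual} do not depend on $m$. All elements occurring in the proof of Lemma~\ref{present} are therefore rational functions of $t$ of bounded degree, and the powers of $t$ chosen there can be bounded. We obtain $|V|=O(\log m)$ and $B=A[t][1/h]$ with $\deg h=O(\log m)$. By \S\ref{bounded}, these inputs are $C$-bounded for a single $C$. Fix $g$ as in Proposition~\ref{position}, independently of $m$. There are $O(|V|^2)$ conditions, so $R=O(\log^2m)$, and $m>2Rg$ for large $m$.

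Let $M$ be $M(g,3m)$ with the two extra triples
\[
\{s_{3m}^\pm,s_{2m}^\mp,s_m^\mp\}.
\]
This is still a triple system of degree at most $7$. The proof of Proposition~\ref{identify} applies to $M$, and by \eqref{det} the extra triples impose exactly $t^N=1$. So $X_M$ is the open subscheme of $\Spec B/(t^N-1)$ on which the determinants of the non-triples of $M$ are nonzero. In particular, $X_M$ is open in
\[
\coprod_{d=0}^2\ Y[1/N_d]\times\mu_{N_d},
\]
and so is \'etale over $Y$. By Lemma~\ref{coprime}, it remains to show that $X_M\to\Spec A$ is surjective.

\epoint{Choosing a root of unity}\label{count} Fix a point of $\Spec A$, with residue field $\kappa$. Now $N$ is a single integer, invertible in $\kappa$. We need $\zeta\in\mu_N(\overline\kappa)$ at which $h$ and all the required determinants are nonzero. The estimates below are uniform in the point.

Every primitive $N$th root of unity works for three chain elements. Indeed, Lemma~\ref{gap} shows that the exponents are distinct modulo $N$, and that three of them sum to zero modulo $N$ only for a triple of $M$. We conclude by \eqref{det}.

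The pins use exponents of size $\rho^{O(\log^2m)}$. So, after clearing denominators, each remaining determinant has the form
\[
f(t)=G(t,t^e,t^{e'}),
\]
where $e,e'$ are exponents of chain elements of $M$, and $G$ is a polynomial over $\kappa$ of degree at most $\Delta=\rho^{o(m)}$. The same is true of $h$. There are $O(m^3)$ such Laurent polynomials $f$, and each is nonzero by Proposition~\ref{position}.

Put $D=\lfloor\rho^{m/50}\rfloor$. By Dirichlet's approximation theorem, there is an integer $\lambda$ with $1\le\lambda\le D^3$ such that $\lambda$, $\lambda e$ and $\lambda e'$ are congruent modulo $N$ to integers of absolute value at most $N/D$. Write $f=\sum f_it^{\epsilon_i}$, with the $\epsilon_i$ distinct and the $f_i$ nonzero. Then $\lambda\epsilon_i\equiv d_i\pmod N$ for integers $d_i$ with $|d_i|\le\Delta N/D$.

The $d_i$ are distinct. Otherwise $\lambda(\epsilon_i-\epsilon_{i'})=jN$ with $j\ne0$. This is a relation as in Lemma~\ref{gap}, with $c_3=0$ and all coefficients $O(D^3\Delta)\le H$, which that lemma forbids.

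For each $\zeta\in\mu_N(\overline\kappa)$, the expression
\[
f(\zeta\xi^\lambda)=\sum f_i\zeta^{\epsilon_i}\xi^{d_i}
\]
therefore vanishes for at most $2\Delta N/D$ values of $\xi\in\mu_N(\overline\kappa)$. Counting the pairs $(\zeta,\xi)$ shows that $f$ has at most $2\Delta N/D$ roots in $\mu_N(\overline\kappa)$.

In total we must avoid at most $N\rho^{-m/50+o(m)}$ roots of unity. The number of primitive $N$th roots is at least $N/(1+\log_2N)$, and $\log N=O(m)$. So for large $m$ a suitable $\zeta$ exists. This completes the proof of Theorem~\ref{main}. \qed

\bpoint{Proof of Proposition~\ref{sharp}} (a) An incidence scheme with an $\F_q$-point has at most $q^2+q+1$ marked points and at most as many marked lines. There are finitely many such schemes, and each has finitely many $\F_q$-points.

(b) By \S\ref{triple}, it suffices to show that every morphism $\G_{m,\Q}\to X_M$ is constant. Put four elements in standard position, and let $[x_1:x_2:x_3]$ be any other element. Up to sign, each $x_i$ and each $x_i-x_j$ is the determinant of three elements, so it is zero or nowhere zero. A ratio of two nonzero coordinates is thus either $1$, or a map to $\PP^1\setminus\{0,1,\infty\}$. Such a map is constant on $\G_{m,\Q}$.

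(c) Suppose that $M$ has $n$ elements, all of degree at most $6$. It has at most $2n$ triples. So $X_M$ is locally cut out by at most $2n$ equations in a smooth $\Z$-scheme of relative dimension $2n-8$. Consider the complete local ring at a closed point of $X_M\times\Spec\overline\Q$. The number of relations in a minimal presentation exceeds the embedding dimension by at most $8$. For the given $Y$, and for any scheme \'etale over it, this excess is $15-5=10$. For $Y\times\A^1$ it is $15-6=9$. \qed

\end{document}
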